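\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\dt{\partial_t}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\cT{\mathcal{T}}
\def\cB{\mathcal{B}}
\def\cJ{\mathcal{J}}
\def\cV{\mathcal{V}}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title[Geometric control and vanishing viscosity]{Geometric control does not imply controllability of waves uniformly in the inviscid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{93B05, 35L05, 35B25, 35K40}
\keywords{wave equation, vanishing viscosity, geometric control condition, cost of controllability, quasimodes}

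\begin{abstract}
We show that the geometric control condition does not make the wave equation with artificial viscosity $\nu$ null controllable uniformly as $\nu\to0$, however long the control time is. On every closed surface there are control regions of almost full area, and smooth sound speeds arbitrarily close to a constant, for which the cost of control grows faster than every power of $1/\nu$ along a sequence of viscosities. Thus the theorem of Guerrero and Lebeau \cite{GL} for transport equations has no counterpart for waves. The proof constructs quasimodes on a finite network of rays in which each ray ends on another.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian surface with Laplacian $\Delta\le0$, and let $\omega\subset M$ be open and nonempty. We study the controlled wave equation with artificial viscosity
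\begin{equation}\label{eq:main}
\begin{cases}
\dt u-\nu\Delta u=v,\\
\dt v-\nu\Delta v=\gamma(x)\Delta u+\mathbf 1_\omega f,
\end{cases}
\qquad (t,x)\in(0,T)\times M,
\end{equation}
where $\nu\in[0,1]$ is the viscosity, the smooth positive function $\gamma$ is the square of the sound speed, and $f$ is the control. The \emph{cost of null controllability} is
\[
\cK_\nu(T,\gamma):=\sup_{\|(u,v)(0)\|_{H^1\times L^2}\le1}\ \inf\big\{\|f\|_{L^2((0,T)\times M)}:\ (u,v)(T)=0\big\}\in[0,\infty].
\]

Adding a small Laplacian to each equation is a standard way to regularize a hyperbolic system, and it models the numerical viscosity of many schemes. A control computed with viscosity is useful for the original problem only if it stays bounded as $\nu\to0$. Whether it does is decided by the behavior of $\cK_\nu$.

At $\nu=0$ the situation is classical. In two dimensions $\gamma\Delta$ is the Laplacian of the metric $g/\gamma$, whose unit speed geodesics we call \emph{rays}. The region $\omega$ satisfies the \emph{geometric control condition} (GCC) in time $T$ if every ray meets $\omega$ at some time in $(0,T)$. By Rauch and Taylor \cite{RT} and Bardos, Lebeau, and Rauch \cite{BLR}, this implies $\cK_0(T,\gamma)<\infty$. The cost is also finite for each fixed $\nu>0$, by parabolic Carleman estimates, but those estimates degenerate as $\nu\to0$. This leaves the following question.

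\medskip
\noindent\textbf{Question}: \textit{If $\omega$ satisfies GCC, is there a time $T$ for which $\cK_\nu(T,\gamma)$ stays bounded as $\nu\to0$?}
\medskip

For scalar transport the corresponding answer is yes. Coron and Guerrero \cite{CG} proved this on an interval with constant velocity. Guerrero and Lebeau \cite{GL} proved it in any dimension and for variable velocity, under a flushing condition that plays the role of GCC. Later work has been concerned with how large $T$ must be \cite{Gl,Li,LL21,LL23,KL} and with nonlinear conservation laws \cite{GG,Le}. Positive answers for one-dimensional wave models with constant coefficients were given by Micu, Ortega, and Pazoto \cite{MOP} and by Bugariu and Micu \cite{BM}. All of these results fit the principle
\begin{equation}\label{eq:principle}
\text{controllability along rays at }\nu=0\quad\Longrightarrow\quad\limsup_{\nu\to0}\cK_\nu(T)<\infty\ \text{ for large }T.
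\end{equation}
To our knowledge, it was not known whether \eqref{eq:principle} holds for waves with variable speed in more than one dimension. We prove that it does not.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be any closed connected surface and let $\tau>0$. There are an open set $\omega$ with $|M\setminus\omega|<\tau$, and an open set $\cU\subset C^\infty(M;(0,\infty))$ whose closure contains the constant $1$, with the following properties.

(a) For every $\gamma\in\cU$, the region $\omega$ satisfies GCC in time $\tau$, and $\cK_\nu(T,\gamma)<\infty$ for all $\nu\in(0,1]$ and $T>0$. Yet for every $\gamma$ in a dense $G_\delta$ subset of $\cU$ there is a sequence $\nu_k\to0$ such that
\begin{equation}\label{eq:blowup}
\lim_{k\to\infty}\nu_k^N\,\cK_{\nu_k}(T,\gamma)=\infty\qquad\text{for all }T>0\text{ and all }N\ge0.
\end{equation}

(b) For $\gamma\equiv1$ and the same $\omega$, there is $T>0$ such that $\sup_{0<\nu\le1}\cK_\nu(T,1)<\infty$.
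\end{theorem}

The main point is part (a). The inviscid equation is controllable in an arbitrarily short time, and each viscous equation is controllable in any time, but no time is long enough for uniform control. Theorem \ref{MainThmDetailed} gives a more precise statement, which applies to every $\omega$ whose closure misses a suitable graph.

Part (b) is a short application of Miller's transmutation method \cite{Mi}, and is included for comparison. It shows that uniform controllability can be destroyed by a perturbation of the sound speed that is arbitrarily small in $C^\infty$. This is in contrast with GCC, which is an open condition.

Our construction is two-dimensional and produces coefficients that are only smooth. We do not settle the Question in higher dimensions or for real analytic $\gamma$.

\subsection{Comparison with earlier results}
Two lines of work are closest to Theorem \ref{thm:main}.
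\begin{itemize}
\item Viscosity is known to lengthen the control time. For transport at constant speed on an interval, Koike and Laheurte \cite{KL} showed that the uniform control time is exactly $2$ or $2+2\sqrt2$ times the crossing time, according to the direction of the flow. For gradient flows, Laurent and L\'eautaud \cite{LL21} showed that it can be much larger than the inviscid control time. In Theorem \ref{thm:main} the uniform control time is infinite.

\item Liao, L\"u, and Zhang \cite{LLZ} and Filippas, Laurent, and L\'eautaud \cite{FLL} recently constructed inviscid waves that are invisible from a region satisfying GCC. They add a potential which depends on time and which cannot be small; see \cite[Remark 1.9]{FLL}. Our equation has no potential. Its coefficient is real, independent of time, and nearly constant, and its inviscid limit is controllable.
\end{itemize}

\subsection{Outline of the method and plan of the paper}
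We construct approximate eigenfunctions of the adjoint problem that vanish on $\omega$. Consider a beam with time frequency $\lambda$. Its wave number is $\lambda/\sqrt\gamma$, so viscosity damps it at the rate $\nu\lambda^2/\gamma(x)$, which varies along the ray. Compared with a uniform decay at the rate $\nu\lambda^2$, the beam grows where $\gamma>1$ and decays where $\gamma<1$. We take $\nu\lambda^2=A\log\lambda$. A beam can then be larger in the middle of a segment than at its ends by a large power of $\lambda$. Such growth and decay along a ray is the mechanism behind the pseudomodes of Davies \cite{Da} and of Dencker, Sj\"ostrand, and Zworski \cite{DSZ}.

One beam is not enough, because the error made in cutting it off is comparable to its tail, and the tail runs into $\omega$. We therefore use finitely many segments, arranged so that each one ends in the middle of another. At such a junction the passing beam is much larger than the ending one. A tiny oscillation of $\gamma$ scatters just enough of the large beam to cancel the error made in cutting off the small one. Cancelling a small wave by modifying a coefficient where another wave dominates is a device from counterexamples to unique continuation \cite{AB,Me}, used in control theory in \cite{DZZ}. Here the modification has to be real, so it also creates other harmonics, which we remove by an iteration.

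Section 2 introduces the duality argument and the networks. Section 3 states the precise theorem, reduces it to the existence of quasimodes, and proves part (b). Section 4 sets up the beams, Section 5 estimates their interactions, and Section 6 carries out the iteration. The appendix contains the existence of networks and the controllability for fixed $\nu$.

\section{Preliminaries}

\subsection{Energy and duality}
We write $\|\cdot\|$ for the norm of $L^2(M)$. Integration by parts shows that $\mathcal E=\int|\nabla u|^2+u^2+\gamma^{-1}v^2$ satisfies
\[
\tfrac12\mathcal E'+\nu\int\big(|\Delta u|^2+|\nabla u|^2+\gamma^{-1}|\nabla v|^2\big)=\int\Big(uv+\tfrac\nu2\Delta(\gamma^{-1})\,v^2+\gamma^{-1}\mathbf 1_\omega fv\Big).
\]
Hence, with a constant independent of $\nu\in[0,1]$,
\begin{equation}\label{eq:energy}
\sup_{0\le t\le T}\|(u,v)(t)\|_{H^1\times L^2}\le C(\gamma,T)\big(\|(u,v)(0)\|_{H^1\times L^2}+\|f\|_{L^2((0,T)\times M)}\big).
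\end{equation}
For $z\in\mathbb C$, define
\begin{equation}\label{eq:P}
P_{\gamma,\nu,z}w:=(z+\nu\Delta)^2w-\Delta(\gamma w).
\end{equation}

\begin{lemma}\label{lem:duality}
Let $\re z\ge0$ and $\varepsilon>0$. Suppose that $w\in C^\infty(M;\mathbb C)$ is nonzero, vanishes on $\omega$, and satisfies $\|P_{\gamma,\nu,z}w\|\le\varepsilon\|w\|$. Then
\[
1+\cK_\nu(T,\gamma)\ge c(\gamma,T)\,\varepsilon^{-1}e^{-T\re z},
\]
where $c(\gamma,T)>0$ is independent of $\nu$, $z$, and $\varepsilon$.
\end{lemma}

\begin{proof}
For a solution of \eqref{eq:main}, put $I(t)=\int_M\big(vw-u(z+\nu\Delta)w\big)$. The control does not contribute to $I'$, because $w=0$ on $\omega$. Integrating by parts,
\[
I'=\int_M\Big(u\,\Delta(\gamma w)-zvw-u\,\nu\Delta(z+\nu\Delta)w\Big)=-zI-\int_Mu\,P_{\gamma,\nu,z}w.
\]
Take $u(0)=0$, and let $v(0)$ be the larger of the real and imaginary parts of $w$, normalized in $L^2$. Then $|I(0)|\ge\|w\|/\sqrt2$. If $f$ steers this datum to zero, then $I(T)=0$, and \eqref{eq:energy} gives
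\[
\frac{\|w\|}{\sqrt2}\le Te^{T\re z}\,\varepsilon\|w\|\sup_{t\le T}\|u(t)\|\le C(\gamma,T)\,Te^{T\re z}\,\varepsilon\|w\|\big(1+\|f\|_{L^2}\big).\qedhere
\]
\end{proof}

\subsection{Networks}
A \emph{network} is a nonempty finite family of unit speed geodesic segments $\sigma_i:[0,\ell_i]\to M$ of the metric $g$ such that:
\begin{enumerate}[label=(N\arabic*)]
\item each segment is embedded and has no conjugate points;
\item distinct segments meet only transversally, and no point lies on three segments;
\item each endpoint of each segment lies in the interior of another segment.
\end{enumerate}
We denote the union of the segments by $\cN$ and call their endpoints \emph{junctions}. At a junction $x$, exactly one segment $\sigma_e$ ends and exactly one segment $\sigma_b$ passes through. The indices $e=e(x)$ and $b=b(x)$ will always have this meaning. Two segments are also allowed to cross at a point that is interior to both.

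For example, on the flat torus $\mathbb R^2/(\mathbb Z(2,1)+\mathbb Z(-1,2))$ the two segments $[0,3]\times\{0\}$ and $\{2\}\times[0,3]$ form a network. Its lift is the familiar tiling of the plane by squares of sides $1$ and $2$. Lemma \ref{lem:network} provides networks with short segments on every surface.

A network cannot lie in a region that carries a strictly geodesically convex function. Indeed, by (N3) the maximum of such a function over $\cN$ would be attained at an interior point of a segment.

\subsection{Sound speeds}
Fix a network. On each $\sigma_i$, choose a short arc just after the initial point and a short arc just before the final point, both disjoint from the other segments. Choose $m\in C^\infty(M;\mathbb R)$ whose restriction to $\sigma_i$ is supported in these two arcs, with integral $1$ on the first and $-1$ on the second. At every junction $x=\sigma_e(t_e)=\sigma_b(t_b)$ we then have
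\begin{equation}\label{eq:m}
\int_0^{t_e}m(\sigma_e(t))\,dt=0,\qquad\int_0^{t_b}m(\sigma_b(t))\,dt=1.
\end{equation}
For small $\eta_0>0$, set
\begin{equation}\label{eq:U}
\cU(\eta_0):=\bigcup_{0<\eta<\eta_0}\big\{\gamma\in C^\infty(M;\mathbb R):\ \|\gamma-1-\eta m\|_{C^3}<\eta^2\big\}.
\end{equation}
This is an open set of positive functions, and its closure in $C^\infty$ contains $1$.

\section{Precise main theorem}

\begin{theorem}\label{MainThmDetailed}
Let $\cN$ be a network and let $\omega$ be an open set with $\overline\omega\cap\cN=\emptyset$. If $\eta_0$ is small enough, then for every $\gamma$ in a dense $G_\delta$ subset of $\cU(\eta_0)$ there are viscosities $\nu_k\in(0,1/k)$ such that
\[
1+\cK_{\nu_k}(T,\gamma)\ge c(\gamma,T)\,\nu_k^{-k}\qquad\text{for all }T>0\text{ and all integers }k\ge T.
\]
\end{theorem}

We deduce this from the following proposition, whose proof occupies Sections 4--6. It is essential that $A$ does not depend on $N$.

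\begin{proposition}\label{prop:quasimode}
In the setting of Theorem \ref{MainThmDetailed}, let $\eta_0$ be small enough, let $\gamma\in\cU(\eta_0)$, and let $K\ge3$ be an integer. There is $A>0$ with the following property. Put
\begin{equation}\label{eq:parameters}
s=A\log\lambda,\qquad z=s+i\lambda,\qquad\nu=s\lambda^{-2}.
\end{equation}
For every $N\ge1$ and all sufficiently large $\lambda$, there are a real function $V\in C^\infty(M)$ and a nonzero $w\in C^\infty(M;\mathbb C)$ vanishing on $\omega$ such that
\[
\|V\|_{C^K}\le\lambda^{-1/2},\qquad\|P_{\gamma+V,\nu,z}w\|\le\lambda^{-N}\|w\|.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{MainThmDetailed}]
Let $\mathcal O_k$ be the set of $\gamma\in\cU(\eta_0)$ for which there are $\nu\in(0,1/k)$, $z$ with $\re z\ge0$, and a smooth $w$ vanishing on $\omega$, such that
\[
\|P_{\gamma,\nu,z}w\|<\nu^ke^{-k\re z}\|w\|.
\]
This set is open, since the left side is continuous in $\gamma$.

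To see that it is dense, apply Proposition \ref{prop:quasimode} with any $\gamma$ and $K$, and with $N>(A+2)k$. For large $\lambda$ we have $\nu^ke^{-ks}\ge\lambda^{-(A+2)k}$, so $\gamma+V\in\mathcal O_k$. Moreover, $V$ is as small in $C^K$ as we wish, and $K$ is arbitrary.

By Baire's theorem, $\bigcap_k\mathcal O_k$ is dense in $\cU(\eta_0)$. For $\gamma$ in this intersection, Lemma \ref{lem:duality} gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Lemma \ref{lem:network}, there is a network that contains no geodesic arc of length $\tau/2$. Let $\omega=\{x:\operatorname{dist}(x,\cN)>\delta\}$. If $\delta$ is small, then $|M\setminus\omega|<\tau$. By compactness of the unit tangent bundle, we may also assume that every geodesic arc of length $\tau/2$ meets $\omega$. Rays depend continuously on $\gamma$, so $\omega$ satisfies GCC in time $\tau$ for every $\gamma\in\cU:=\cU(\eta_0)$ once $\eta_0$ is small. The cost is finite for fixed $\nu$ by Lemma \ref{lem:fixed}, and \eqref{eq:blowup} follows from Theorem \ref{MainThmDetailed}.
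\end{proof}

\begin{remark}
The control of minimal norm depends linearly on the datum. By the uniform boundedness principle, for each $T$ there is therefore a single datum whose minimal controls are unbounded along $\nu_k$. For this datum, no choice of viscous null controls converges weakly as $\nu\to0$.

An additional $L^2$ control supported in $\omega$ in the first equation of \eqref{eq:main} does not help. It leaves the identity for $I'$ unchanged, and it costs only a factor $\nu^{-1/2}$ in \eqref{eq:energy}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
We use only that $\omega$ satisfies GCC for $g$. We need two known facts.

First, under GCC the wave equation can be steered to rest in a fixed time by a control that is supported in $\omega$, vanishes near the initial and final times, and preserves regularity. Precisely, one linear control operator is bounded from $H^{j+1}\times H^j$ to $\bigcap_{l\le j}C^l_tH^{j-l}_x$ for $j=0$ and $j=2$ \cite{DL,EZ}.

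Second, for $0<\delta\le1$, any $k_0\in L^2(-L,L)$ is the initial value of a solution of the heat equation on $(0,\delta)\times(-L,L)$ that vanishes at time $\delta$ and is bounded in $L^\infty_tL^2$ by $Ce^{C/\delta}\|k_0\|_{L^2}$, where $C=C(L)$. This is the usual bound for the cost of fast controls \cite{FI,Mi}, applied on a larger interval with the control outside $(-L,L)$.

Take a datum of norm one. With $f=0$, the flow of \eqref{eq:main} is $e^{\nu t\Delta}$ times the wave group. After one unit of time, the state is therefore $O(1)$ in $H^1\times L^2$ and $O(\nu^{-1})$ in $H^3\times H^2$. Restart the clock at this state. Controlling both forward and backward in an auxiliary time $p$, we obtain a solution of $\partial_p^2Y-\Delta Y=F$ which has this state at $p=0$ and is compactly supported in a fixed interval $-L<p<L$. Here $F$ is supported in $\omega$, vanishes near $p=0$, and satisfies
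\[
\sup_p\|G(p)\|\lesssim1,\qquad G:=F+2\nu\partial_pF+\nu^2(\partial_p^2-\Delta)F.
\]

Next we construct a solution of $\dt k+\partial_pk=\nu\partial_p^2k$ on $(0,T)\times(-L,L)$ with $k(0)=\delta_0$ and $k(T)=0$. For $t\le T-1$, take $k=(4\pi\nu t)^{-1/2}e^{-(p-t)^2/(4\nu t)}$. If $T$ is large, then
\[
\|k(T-1)\|_{L^2(-L,L)}\lesssim\nu^{-1/2}e^{-T/(8\nu)}.
\]
On the last unit interval, write $t'=t-T+1$ and $k=e^{p/(2\nu)-t'/(4\nu)}\tilde k(\nu t',p)$. Then $\tilde k$ must solve the heat equation for a time $\nu$. By the second fact, we can bring $k$ to zero at the price of a factor $Ce^{C/\nu}$, with $C=C(L)$. For $T$ large in terms of $L$, we conclude that $\sup_t\|k(t)\|_{L^1}\lesssim1$ uniformly in $\nu$.

Finally, set
\[
u=\int kY\,dp,\qquad v=\int k\,(\partial_pY+\nu F)\,dp,\qquad f=\int kG\,dp.
\]
Under these integrals, $\dt-\nu\Delta$ acts as $\partial_p+\nu(\partial_p^2-\Delta)$. Hence $(u,v)$ solves \eqref{eq:main}, has the required initial value, and vanishes at time $T$. The control is supported in $\omega$ and is bounded uniformly in $\nu$.
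\end{proof}

\section{Phases and weights}

We now fix $\cN$ and $\omega$ as in Theorem \ref{MainThmDetailed}. The next lemma collects all the geometry that we need. The key conclusion is the last inequality, which says that the passing beam dominates at each junction.

\begin{lemma}\label{lem:geometry}
There are $\rho,r_0,\eta_0>0$ and $r\in(0,r_0/2)$ such that the following holds whenever $0<\eta<\eta_0$ and $\|\gamma-1-\eta m\|_{C^3}<\eta^2$. For each $i$, there are a closed rectangle $R_i\subset M$ with smooth coordinates $(\psi_i,y_i)\in[-\rho,\ell_i+\rho]\times[-r_0,r_0]$, a smooth real function $\varphi_i$ on $R_i$, and a smooth cutoff $\chi_i$ on $\{|y_i|\le2r\}$. For each junction $x$, there is a compact set $Q_x$ with nonempty interior, contained in the interior of $R_e\cap R_b$. They satisfy:
\begin{enumerate}[label=(\roman*)]
\item $\gamma|\nabla\psi_i|^2=1$, the coordinate field $\partial_{\psi_i}$ equals $\gamma\nabla\psi_i$, and $\partial_{\psi_i}\varphi_i=1-\gamma^{-1}$.
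\item The tube $\cT_i:=\supp\chi_i\cap\{|y_i|\le r\}$ lies in the interior of $R_i$ and is disjoint from $\overline\omega$. If $x,x'$ are the endpoints of $\sigma_i$, then $\cT_i\cap\supp(1-\chi_i)\subset Q_x\cup Q_{x'}$.
\item The sets $Q_x$ are pairwise disjoint, and $Q_x$ meets no tube other than $\cT_e$ and $\cT_b$. On $Q_x$ we have $|y_b|\le r/2$ and $\chi_b=1$.
\item On $Q_x$ we have $\nabla\psi_e\ne\nabla\psi_b$ and $\varphi_b-\varphi_e\ge\eta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $\rho$, $r_0$, $r$, and $\eta_0$ in this order. By (N1), each $\sigma_i$ extends to $[-2\rho,\ell_i+2\rho]$ as an embedded geodesic without conjugate points. Consider the ray of $g/\gamma$ that leaves $\sigma_i(-2\rho)$ at angle $y$ with $\sigma_i$, and let $\Theta_i^\gamma(\psi,y)$ be its position at time $\psi+2\rho$. For $\gamma=1$ and $r_0$ small, this map embeds $[-\rho,\ell_i+\rho]\times[-r_0,r_0]$ in $M$. Since $\Theta_i^\gamma-\Theta_i^1=O(\eta)$ in $C^1$, the same is true for small $\eta$. This defines $R_i$ and its coordinates. The first two identities in (i) are Gauss' lemma for $g/\gamma$. Define
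\[
\varphi_i(\psi,y)=\int_0^\psi(1-\gamma^{-1})\big(\Theta_i^\gamma(t,y)\big)\,dt=\eta\left(\int_0^\psi m(\sigma_i(t))\,dt+O(|y|+\eta)\right).
\]

At a junction $x$, the two segments are transversal. So $(y_b,y_e)$ are coordinates on a fixed small neighborhood of $x$ for all small $\eta$, and $\nabla\psi_e\neq\nabla\psi_b$ there. In this neighborhood, set
\[
Q_x=\{|y_b|\le r/2,\ |y_e|\le r\}.
\]
This set lies within distance $O(r+\eta)$ of $x$. By \eqref{eq:m}, we have $\varphi_b=\eta(1+O(r+\eta))$ and $\varphi_e=\eta\,O(r+\eta)$ on $Q_x$. This proves (iv).

Near $x$, the function $y_b$ is strictly monotone along the rays $\{y_e=\mathrm{const}\}$. Let $\chi_e$ there be a function of $y_b$ that passes from $1$ on the side of $\sigma_e$ to $0$ on the other side, with the transition inside $\{|y_b|\le r/4\}$. Do this at both ends of each segment, and put $\chi_i=1$ between the two transitions and $\chi_i=0$ beyond them. Then $\cT_i$ lies within distance $O(r+\eta)$ of $\sigma_i$. For small $r$ and $\eta$, (ii) and (iii) follow from (N2), (N3), and $\overline\omega\cap\cN=\emptyset$.
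\end{proof}

From now on, $\gamma$, $\eta$, and $K\ge3$ are fixed, and we use \eqref{eq:parameters} with
\begin{equation}\label{eq:A}
A:=2K/\eta.
\end{equation}
We abbreviate $P=P_{\gamma,\nu,z}$, so that $P_{\gamma+V,\nu,z}w=Pw-\Delta(Vw)$. The beams, and their harmonics at a junction $x$, are
\[
E_i:=e^{i\lambda\psi_i+s\varphi_i},\qquad E_{x,j}:=E_b\,e^{ij\lambda\theta_x}\quad(j\in\mathbb Z),\qquad\theta_x:=\psi_e-\psi_b.
\]
By Lemma \ref{lem:geometry}(iv) and \eqref{eq:A}, on $Q_x$ we have
\begin{equation}\label{eq:dominance}
E_b=E_{x,0},\qquad E_e=e^{s(\varphi_e-\varphi_b)}E_{x,1},\qquad e^{s(\varphi_e-\varphi_b)}\le\lambda^{-K}.
\end{equation}

\section{Bounds on oscillatory terms}

For a compact set $Z\subset M$, let $S^n(Z)$ be the space of families $a=a(\cdot\,;\lambda)\in C^\infty(M;\mathbb C)$, $\lambda\ge3$, that are supported in $Z$ and satisfy
\[
\|a\|_{C^l}\le C_l\,\lambda^{-n}(\log\lambda)^{C_l}\qquad\text{for every }l\ge0.
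\]
This class is preserved by differentiation and by multiplication by $s$. We use three kinds of finite sums:
\begin{align*}
\cB^n&:=\Big\{\sum_iE_i\,a_i:\ a_i\in S^n(\cT_i)\Big\},\\
\cJ^n&:=\Big\{\sum_{x}\sum_jE_{x,j}\,a_{x,j}:\ a_{x,j}\in S^n(Q_x)\Big\},\\
\cV^n&:=\Big\{\sum_x2\re\big(a_x\,e^{i\lambda\theta_x}\big):\ a_x\in S^n(Q_x)\Big\}.
\end{align*}
In $\cJ^n$, the index $j$ runs over a finite set that does not depend on $\lambda$. Elements of $\cB^n$ and $\cJ^n$ vanish on $\omega$, and elements of $\cV^n$ are real.

\subsection{Transport and ellipticity}

\begin{lemma}\label{lem:conjugation}
Let $\cL_i:=\partial_{\psi_i}+\nabla\psi_i\cdot\nabla\gamma+\frac12\gamma\Delta\psi_i$. Then
\begin{align}
P(E_ia)&\in E_i\big(-2i\lambda\,\cL_ia+S^n(\cT_i)\big)&&\text{for }a\in S^n(\cT_i),\label{eq:transport}\\
P(E_{x,j}a)&\in E_{x,j}\big(\lambda^2j(j-1)\gamma|\nabla\theta_x|^2a+\lambda S^n(Q_x)\big)&&\text{for }a\in S^n(Q_x).\label{eq:elliptic}
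\end{align}
\end{lemma}

\begin{proof}
Let $E=e^{i\lambda\psi+s\varphi}$, where $\psi$ and $\varphi$ are smooth, real, and independent of $\lambda$, and let $a\in S^n$. Then
\begin{equation}\label{eq:laplace}
E^{-1}\Delta(Ea)\in-\lambda^2|\nabla\psi|^2a+i\lambda\big(2\nabla\psi\cdot\nabla a+(\Delta\psi+2s\nabla\psi\cdot\nabla\varphi)a\big)+S^n.
\end{equation}
Since $\nu=s\lambda^{-2}$, it follows that
\[
E^{-1}(z+\nu\Delta)(Ea)\in\big(i\lambda+s(1-|\nabla\psi|^2)\big)a+S^{n+1}.
\]
We apply this twice, and subtract \eqref{eq:laplace} with $\gamma a$ in place of $a$. Modulo $S^n$, this gives
\[
E^{-1}P(Ea)=\lambda^2(\gamma|\nabla\psi|^2-1)a-2i\lambda\Big(\nabla\psi\cdot\nabla(\gamma a)+\tfrac12\gamma(\Delta\psi)a+s\big(\gamma\nabla\psi\cdot\nabla\varphi-1+|\nabla\psi|^2\big)a\Big).
\]
For $(\psi,\varphi)=(\psi_i,\varphi_i)$, the coefficients of $\lambda^2$ and of $s$ vanish by Lemma \ref{lem:geometry}(i). This is \eqref{eq:transport}. For $\psi=(1-j)\psi_b+j\psi_e$, the identities $\gamma|\nabla\psi_b|^2=\gamma|\nabla\psi_e|^2=1$ give $\gamma|\nabla\psi|^2-1=j(j-1)\gamma|\nabla\theta_x|^2$. This is \eqref{eq:elliptic}.
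\end{proof}

\subsection{Interaction at a junction}

\begin{lemma}\label{lem:rules}
(1) If $a\in S^n(Q_x)$, then $E_ea\in\cJ^{n+K}$ and $E_{x,0}\,a\in\cB^n$.

(2) If $V\in\cV^{n}$ and $w\in\cB^{n'}+\cJ^{n'}$, then $\Delta(Vw)\in\lambda\cJ^{n+n'-1}$.
\end{lemma}

\begin{proof}
Each derivative of $e^{s(\varphi_e-\varphi_b)}$ costs only a factor $s$. So (1) follows from \eqref{eq:dominance} and the inclusion $Q_x\subset\cT_b$. For (2), only the beams $e$ and $b$ meet $Q_x$. Hence $Vw\in\cJ^{n+n'}$ by \eqref{eq:dominance}, and $\Delta\cJ^{n+n'}\subset\lambda^2\cJ^{n+n'}$ by \eqref{eq:laplace}.
\end{proof}

Fix a smooth function $\beta$ on $\mathbb R$ that is positive on $(-r,r)$ and zero elsewhere. Let $\alpha_i$ solve $\cL_i\alpha_i=0$ on $R_i$, with $\alpha_i=\beta(y_i)$ on $\{\psi_i=0\}$. This is a linear ordinary differential equation along each ray. Thus $\alpha_i$ is independent of $\lambda$ and is nonzero exactly where $|y_i|<r$. In particular, $|\alpha_b|$ is bounded below on $Q_x$. Our first approximation is
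\[
w_0:=\sum_iE_i\,\chi_i\alpha_i\in\cB^0.
\]
The next lemma shows how a real perturbation of $\gamma$ cancels an error that oscillates like the ending beam.

\begin{lemma}\label{lem:absorb}
Let $w\in w_0+\cB^1+\cJ^1$ and $a\in S^n(Q_x)$. Then
\[
W:=-2\re\Big(\frac{\gamma a}{\lambda\alpha_b}\,e^{i\lambda\theta_x}\Big)\in\cV^{n+1}
\]
satisfies
\[
\lambda E_{x,1}\,a-\Delta(Ww)\in\lambda E_{x,-1}S^n(Q_x)+\lambda\cJ^{n+1}.
\]
\end{lemma}

\begin{proof}
On $Q_x$ we have $w_0=E_b\alpha_b+E_e\chi_e\alpha_e$. By \eqref{eq:dominance} and $K\ge1$, it follows that $Ww-WE_b\alpha_b\in\cJ^{n+2}$. The Laplacian of this difference belongs to $\lambda\cJ^{n+1}$. The remaining term is
\[
WE_b\alpha_b=-\lambda^{-1}\gamma a\,E_{x,1}-\lambda^{-1}\gamma\overline a\,\frac{\alpha_b}{\overline{\alpha_b}}\,E_{x,-1}.
\]
The phase of $E_{x,1}$ is $\psi_e$, and $\gamma|\nabla\psi_e|^2=1$. By \eqref{eq:laplace}, the Laplacian of the first term is therefore $\lambda E_{x,1}a$ modulo $\lambda\cJ^{n+1}$. The Laplacian of the second belongs to $\lambda E_{x,-1}S^n(Q_x)$.
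\end{proof}

\section{Construction of the quasimodes}

\begin{proposition}\label{prop:iteration}
For every integer $n\ge1$, there are $w\in w_0+\cB^1+\cJ^1$ and $V\in\cV^{K+1}$ such that
\begin{equation}\label{eq:induction}
Pw-\Delta(Vw)\in\lambda\cB^n+\lambda\cJ^{n+K-1}.
\end{equation}
\end{proposition}

\begin{proof}
For $n=1$, take $w=w_0$ and $V=0$. By \eqref{eq:transport},
\[
Pw_0\in-2i\lambda\sum_iE_i\,(\partial_{\psi_i}\chi_i)\,\alpha_i+\lambda\cB^1.
\]
The amplitude $(\partial_{\psi_i}\chi_i)\alpha_i$ is supported in the two sets $Q_x$ at which $\sigma_i$ ends. So the sum belongs to $\cJ^K$ by Lemma \ref{lem:rules}(1).

Now assume \eqref{eq:induction} for some $n$, and write its left side as
\[
\lambda\sum_iE_i\,a_i+\lambda\sum_{x,j}E_{x,j}\,a_{x,j},\qquad a_i\in S^n(\cT_i),\quad a_{x,j}\in S^{n+K-1}(Q_x).
\]
Call a term \emph{acceptable} if it belongs to $\lambda\cB^{n+1}+\lambda\cJ^{n+K}$. We modify $w$ and $V$ so that only acceptable terms remain.

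\medskip
\noindent\textbf{1. Errors along the beams.}
Solve $2i\cL_ic_i=a_i$ on $R_i$, with $c_i=0$ on $\{\psi_i=0\}$. Then $c_i$ is supported in $\{|y_i|\le r\}$, and $\chi_ic_i\in S^n(\cT_i)$. Add $w'=\sum_iE_i\chi_ic_i\in\cB^n$ to $w$. By \eqref{eq:transport},
\[
\lambda\sum_iE_ia_i+Pw'\in\lambda\sum_iE_i\Big((1-\chi_i)a_i-2i(\partial_{\psi_i}\chi_i)c_i\Big)+\lambda\cB^{n+1}.
\]
By Lemma \ref{lem:geometry}(ii), the amplitude in parentheses is supported in the sets $Q_x$ at which $\sigma_i$ ends. The right side is therefore acceptable by Lemma \ref{lem:rules}(1). The other new term is $-\Delta(Vw')$, which belongs to $\lambda\cJ^{n+K}$ by Lemma \ref{lem:rules}(2).

\medskip
\noindent\textbf{2. The harmonic $j=1$.}
At each junction, apply Lemma \ref{lem:absorb} to $a_{x,1}$, and add the resulting $W\in\cV^{n+K}\subset\cV^{K+1}$ to $V$. This removes the term $\lambda E_{x,1}a_{x,1}$. Apart from acceptable terms, its only other effect is to change $a_{x,-1}$ by an element of $S^{n+K-1}(Q_x)$.

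\medskip
\noindent\textbf{3. The harmonics $j\notin\{0,1\}$.}
Using the updated coefficients, add to $w$ the function
\[
w''=-\sum_x\sum_{j\ne0,1}E_{x,j}\,\frac{a_{x,j}}{\lambda j(j-1)\gamma|\nabla\theta_x|^2}\in\cJ^{n+K}.
\]
The denominators do not vanish, by Lemma \ref{lem:geometry}(iv). By \eqref{eq:elliptic}, $Pw''$ cancels these harmonics modulo $\lambda\cJ^{n+K}$. The term $-\Delta(Vw'')$ belongs to $\lambda\cJ^{n+2K}$ and is acceptable.

\medskip
\noindent\textbf{4. The harmonic $j=0$.}
By Lemma \ref{lem:rules}(1), $\lambda E_{x,0}\,a_{x,0}\in\lambda\cB^{n+K-1}$. Since $K\ge2$, this term is already acceptable.

\medskip
The corrections $w'$ and $w''$ lie in $\cB^1+\cJ^1$, so the induction is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quasimode}]
Take $w$ and $V$ from Proposition \ref{prop:iteration}, with $n$ to be chosen. The function $V$ is real, and $w$ vanishes on $\omega$. Since $V\in\cV^{K+1}$, we have
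\[
\|V\|_{C^K}\lesssim\lambda^{-1}(\log\lambda)^C,
\]
which is at most $\lambda^{-1/2}$ for large $\lambda$.

Let $\Phi=\max_i\max_{R_i}|\varphi_i|$, so that $\lambda^{-A\Phi}\le|E_i|\le\lambda^{A\Phi}$. On any one of the sets $Q_x$, we have $w=E_b\big(\alpha_b+O(\lambda^{-1/2})\big)$. Hence $\|w\|\gtrsim\lambda^{-A\Phi}$. On the other hand, \eqref{eq:induction} gives $\|P_{\gamma+V,\nu,z}w\|\lesssim\lambda^{2-n+A\Phi}$. Neither $A$ nor $\Phi$ depends on $n$, so it suffices to choose $n>N+2+2A\Phi$.
\end{proof}

\appendix
\section{Auxiliary lemmas}

\subsection{Existence of networks}

\begin{lemma}\label{lem:network}
For every $\tau>0$, there is a network on $M$ whose union contains no geodesic arc of length $\tau$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $5\delta\le\tau$ and $10\delta$ is less than the injectivity radius. Given a unit tangent vector, the geodesic it generates crosses some geodesic segment of length $\delta$ transversally, at an interior point of that segment, and at a time in $(0,\delta)$. The same segment works for nearby vectors. By compactness, finitely many segments $\sigma_i^0$ of length $\delta$ suffice for all vectors, and this remains true after a small perturbation of the segments.

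Let $\hat\sigma_i$ be the extension of $\sigma_i^0$ by $\delta$ at each end. We perturb the segments one after another, so that each $\hat\sigma_i$ is transversal to the earlier ones and avoids their finitely many intersection points. Each of these requirements excludes only a null set of choices. The family $\hat\sigma_i$ then satisfies (N1) and (N2).

Now prolong each $\sigma_i^0$ beyond each of its endpoints until it reaches an interior point of some $\sigma_j^0$. This takes a length in $(0,\delta)$, and $j\ne i$ because $\hat\sigma_i$ is embedded. The resulting segments satisfy $\sigma_i^0\subset\sigma_i\subset\hat\sigma_i$, so they form a network.

A geodesic arc of length $5\delta$ meets each $\sigma_i$ in the empty set, a point, or a closed subarc of length at most $3\delta$. Subarcs that come from different segments are disjoint, by transversality. Finitely many such points and subarcs cannot cover the arc.
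\end{proof}

\subsection{Controllability for fixed viscosity}
The next lemma is not used in the proof of \eqref{eq:blowup}. It shows that the costs in \eqref{eq:blowup} are finite. The argument is the usual one for parabolic systems with a Jordan block; compare \cite{FGT}.

\begin{lemma}\label{lem:fixed}
For every smooth positive $\gamma$, every nonempty open $\omega$, and all $\nu\in(0,1]$ and $T>0$, we have $\cK_\nu(T,\gamma)<\infty$.
\end{lemma}

\begin{proof}
Put $H=\dt-\nu\Delta$. By duality, we must prove that smooth solutions of $H\phi=\xi$, $H\xi=\Delta(\gamma\phi)$ satisfy
\[
\|(\phi,\xi)(T)\|_{L^2\times H^{-1}}\lesssim\|\phi\|_{L^2((0,T)\times\omega)}.
\]
Fix a nonempty open set $\omega_0\Subset\omega$. We use the Carleman estimate of Fursikov and Imanuvilov \cite{FI}, whose proof is the same on a closed manifold. It provides a smooth function $q>0$ on $M$ with the following property. Write $\kappa=\mu/(t(T-t))$ and $d\pi=e^{-2\kappa q}\,dx\,dt$. For each $d\in\mathbb R$, and uniformly for all large $\mu$,
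\begin{align*}
I_d(\phi)&:=\iint\Big(\kappa^{d-4}\big(|\dt\phi|^2+|\Delta\phi|^2\big)+\kappa^{d-2}|\nabla\phi|^2+\kappa^d|\phi|^2\Big)\,d\pi\\
&\lesssim\iint\kappa^{d-3}|H\phi|^2\,d\pi+\iint_{\omega_0}\kappa^d|\phi|^2\,d\pi.
\end{align*}
Apply this with $d=5$ to $\phi$ and with $d=3$ to $\xi$. For large $\mu$, the source terms $\kappa^2|\xi|^2$ and $|\Delta(\gamma\phi)|^2$ are absorbed by $I_3(\xi)$ and $I_5(\phi)$, respectively.

It remains to remove the local term in $\xi$. Take $0\le\zeta\in C_c^\infty(\omega)$ equal to $1$ on $\omega_0$. Using $\xi=H\phi$ and integrating by parts, for every $\varepsilon>0$ we have
\[
\iint\zeta\kappa^3\xi^2\,d\pi=\iint\phi\,(-\dt-\nu\Delta)\big(\zeta\kappa^3e^{-2\kappa q}\xi\big)\,dx\,dt\le\varepsilon I_3(\xi)+C_\varepsilon\iint_\omega\kappa^7\phi^2\,d\pi.
\]
Hence $I_5(\phi)+I_3(\xi)\lesssim\|\phi\|^2_{L^2((0,T)\times\omega)}$. This bounds $(\phi,\xi)$ in $L^2((T/4,3T/4)\times M)$, and the dual of \eqref{eq:energy} carries the bound to time $T$.
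\end{proof}

\end{document}
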